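\documentclass[a4paper]{article}
\usepackage{theorem,amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[small]{titlesec}

\theoremstyle{change} \allowdisplaybreaks

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\SH}{\mathfrak h}
\newcommand{\E}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\tr}{{\rm tr}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\U}{{\rm U}}
\newcommand{\SSp}{{\rm Sp}}
\newcommand{\GSp}{{\rm GSp}}
\newcommand{\mat}[4]{\begin{bmatrix}#1&#2\\#3&#4\end{bmatrix}}
\newcommand{\col}[2]{\begin{bmatrix}#1\\#2\end{bmatrix}}
\newcommand{\qed}{\hspace*{\fill}\rule{1ex}{1ex}}
\renewcommand{\labelenumi}{\roman{enumi})}
\newtheorem{lemma}{Lemma.}[section]
\newtheorem{theorem}[lemma]{Theorem.}
\newtheorem{proposition}[lemma]{Proposition.}

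\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\bf\Large Bessel models for lowest weight representations of $\GSp(4,\R)$:\\[0.5ex]
a short proof and a correction}

\vspace{4ex}
\begin{minipage}{80ex}
 \small{\sc Abstract.} We give a short, self-contained determination of the Bessel
 models of the lowest weight representations of $\GSp(4,\R)$ and $\SSp(4,\R)$ with
 minimal $K$-type $(l,l')$, $l\geq l'>0$, including uniqueness and explicit formulas.
 The proof uses the Cauchy--Riemann equations and the Casimir element, and involves
 no integration. It yields the theorem of Pitale and Schmidt in every case in which
 that theorem is true. For $l'=1$ and $l\geq3$ we show that their existence criterion
 is false, and we prove the correct one.
\end{minipage}
\end{center}

\section{Introduction}
The representations of $\GSp(4,\R)$ attached to holomorphic Siegel modular forms are
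not generic, and zeta integrals for such forms are often computed in a Bessel model.
One therefore wants to know which Bessel models these representations have, and what
the functions in them look like.

The representations in question are indexed by integers $l\geq l'>0$. Once the central
character is fixed, a non-split Bessel model is indexed by an integer
$m\equiv l+l'$ mod $2$. The main theorem of Pitale and Schmidt (\cite{PS}, Theorem
3.10)\footnote{All references to \cite{PS} are to the arXiv version of September 2008.}
asserts that the model exists exactly when $|m|\leq l-l'$, that it is unique, and that
its elements have a certain explicit shape. Their proof computes the Lie algebra action
in coordinates, solves four partial differential equations near the identity, and
extends the solution $B_0$ to the group. The irreducibility of the module generated by
$B_0$ is then treated by means of an invariant integral, whose convergence requires
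both estimates and a computation in the enveloping algebra.

In this note we obtain $B_0$ on the whole group at once, and we reduce irreducibility
to the quadratic equation (\ref{quadeq}). The point is that a proper submodule would
contain a second lowest weight vector. The Casimir element leaves only $(l,3)$ for its
weight, with $l'=1$. This vector is again a Bessel function with the same $m$, which
forces $|m|\leq l-3$.

In the remaining cases the second vector really exists, so that \emph{the criterion
stated in \cite{PS} is false for $l'=1$, $l\geq3$}. For $l'=1$ the correct condition is
$|m|=l-1$, and the first counterexample is $(l,l',m)=(3,1,0)$. With this necessary
change we prove all the assertions of the theorem, for all $l\geq l'>0$ and all
characters, unitary or not (Theorem \ref{mainthm}). The absence of split models
comes out of the same argument (Theorem \ref{splitthm}).

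Other approaches are known. For holomorphic discrete series the criterion was obtained
by Prasad and Takloo-Bighash \cite{PT}, using theta correspondence and invariant
distributions. It also follows from the work of Wallach \cite{Wa} and of Frahm,
\'Olafsson and {\O}rsted \cite{FOO} on Whittaker functionals for groups of tube type.
Closest to our method are Hashizume \cite{Ha} and Yamashita \cite{Y1}, who study
embeddings of highest weight modules into induced representations. Yamashita \cite{Y2}
also treats singular modules, by means of gradient type operators and dual pairs.
Our answer for $l'=1$ is the one to be expected from that work, since these modules are
theta lifts from ${\rm O}(2)$; see \cite{KV}. We do not know of a place where the
conflict with \cite{PS} is recorded. The underlying reducibility of parabolic Verma
modules is known as well, and is worked out in \cite{PSS}.

Our ingredients are classical. The passage from lowest weight vectors to holomorphic
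functions is the usual one for Siegel modular forms (\cite{AS}, \cite{PSS}), and
versions of formula (\ref{Bveq}) occur in \cite{Su} and \cite{FOO}. Comparing Casimir
eigenvalues is a standard device for highest weight modules, as in \cite{EHW}. What we
contribute is the observation that these suffice for the whole theorem, singular cases
included. We need neither unitarity, distributions, theta correspondence, nor the
composition series of Verma modules, and no result of the papers cited above is assumed.

Section \ref{prelimsec} fixes the notation. In Sects.\ \ref{diffsec} and
\ref{functionsec} we find all Bessel functions that are lowest weight vectors. In
Sect.\ \ref{modelsec} we study the modules they generate and deduce the main result.
Section \ref{splitsec} deals with the split case.

\section{Definitions and preliminaries}\label{prelimsec}
\subsection{Groups and Lie algebras}
Let $G=\GSp(4,\R)$ and $G^1=\SSp(4,\R)$ be defined by the form
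$\left[\begin{smallmatrix}0&1_2\\-1_2&0\end{smallmatrix}\right]$. We write $\g$ and
$\g^1$ for their Lie algebras and $\mu$ for the multiplier. For real symmetric $X$ and
$A\in\GL(2,\R)$ put
$$
 u(X)=\mat{1}{X}{0}{1},\qquad d(A)=\mat{A}{0}{0}{{}^t\!A^{-1}},\qquad
 \epsilon=\diag(1,1,-1,-1).
$$
We identify the standard maximal compact subgroup $K^1$ of $G^1$ with $\U(2)$ by
$\left[\begin{smallmatrix}A&B\\-B&A\end{smallmatrix}\right]\mapsto A+iB$, and set
$K=K^1\sqcup\epsilon K^1$. The same formula identifies the complexified Lie algebra
$\mathfrak k_\C$ of $K^1$ with $\mathfrak{gl}(2,\C)$. We have
$\g^1_\C=\p_+\oplus\mathfrak k_\C\oplus\p_-$, where $\p_\pm$ is the abelian,
$K^1$-stable subalgebra consisting of the matrices
$$
 p_\pm(X)=\frac12\mat{X}{\pm iX}{\pm iX}{-X},\qquad X={}^tX\in M(2,\C).
$$
Matrix multiplication gives
\begin{equation}\label{bracketeq}
 [p_+(X),p_-(Y)]=XY\in\mathfrak{gl}(2,\C).
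\end{equation}
In terms of the matrix units $E_{ij}$, the basis of $\g^1_\C$ used in \cite{PS} is
\begin{gather*}
 Z=E_{11},\qquad Z'=E_{22},\qquad N_+=E_{12},\qquad N_-=-E_{21},\\
 X_\pm=p_\pm(E_{11}),\qquad P_{1\pm}=p_\pm(E_{12}+E_{21}),\qquad P_{0\pm}=p_\pm(E_{22}).
\end{gather*}
A \emph{weight} is a pair of simultaneous eigenvalues of $(Z,Z')$. The weights of $\p_+$
are $(2,0)$, $(1,1)$, $(0,2)$, and those of $\p_-$ are their negatives. The Casimir
element for half the trace form on $\g^1$ is
\begin{equation}\label{casimireq}
 \Omega=Z(Z-2)+Z'(Z'-4)-2N_-N_++4X_+X_-+2P_{1+}P_{1-}+4P_{0+}P_{0-}.
\end{equation}

\subsection{Lowest weight representations}
Throughout, $l\geq l'>0$ are integers and $n=l-l'$. Let $V$ be the space of homogeneous
polynomials of degree $n$ in $x,y$, and let $\rho=\rho_{l,l'}$ be the representation
$(\rho(A)v)(x,y)=\det(A)^{l'}v((x,y)A)$ of $\GL(2,\C)$ on $V$. Its differential $d\rho$
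is given by
\begin{equation}\label{drhoeq}
 E_{11}\mapsto x\partial_x+l',\qquad E_{12}\mapsto x\partial_y,\qquad
 E_{21}\mapsto y\partial_x,\qquad E_{22}\mapsto y\partial_y+l'.
\end{equation}
On $K^1$ this is the irreducible representation of highest weight $(l,l')$, with highest
weight vector $x^n$.

A \emph{lowest weight vector} in a $(\g^1,K^1)$-module is a non-zero weight vector
killed by $N_+$ and $\p_-$. If its weight is $(l,l')$, then its $K^1$-translates span a
copy of $V$ killed by $\p_-$. By the Poincar\'e--Birkhoff--Witt theorem it generates the
module $\cU(\p_+)V$, and $\Omega$ acts on this module by $l(l-2)+l'(l'-4)$.

By definition, $\E(l,l')$ is the irreducible $(\g^1,K^1)$-module having a lowest weight
vector of weight $(l,l')$. Its conjugate by $\epsilon$ is a \emph{highest weight module}.
For $s\in\C$, we let $\E_s(l,l')$ be the induced $(\g,K)$-module
$\E(l,l')\oplus\epsilon\,\E(l,l')$, with $1_4\in\g$ acting by $s$.

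\subsection{Bessel models}
Fix a non-degenerate real symmetric $2\times2$ matrix $S$, and put
$\theta(u(X))=e^{2\pi i\,\tr(SX)}$. Let $T$ be the identity component of
$\{t\in\GL(2,\R):\:{}^ttSt=\det(t)S\}$, embedded in $G$ by
$t\mapsto\diag(t,\det(t)\,{}^tt^{-1})$. Then $T=\R_{>0}\times T^1$, where $\R_{>0}$ is
central in $G$ and $T^1=T\cap G^1$. Let $\Lambda$ be a character of $T$, not necessarily
unitary.

We denote by $\cS(\Lambda,\theta)$ the space of smooth, right $K$-finite functions $B$
on $G$ which satisfy
$$
 B(t\,u(X)g)=\Lambda(t)\theta(u(X))B(g)\qquad(t\in T)
$$
and are \emph{slowly increasing}, that is, bounded by a constant times a power of
$\|g\|=(\mu(g)^{-2}+\sum g_{ij}^2)^{1/2}$. A \emph{$(\Lambda,\theta)$-Bessel model} of a
$(\g,K)$-module is a subspace of $\cS(\Lambda,\theta)$ on which right translation by $\g$
and $K$ realizes this module. Replacing $G,K,T,\g$ by $G^1,K^1,T^1,\g^1$, we get a space
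$\cS^1(\Lambda,\theta)$ and Bessel models for $G^1$. These are the definitions of
\cite{PS}. The model is \emph{non-split} if $S$ is definite, and \emph{split} otherwise.
Left translation by $\diag(A,\alpha^{-1}\,{}^t\!A^{-1})$ changes $S$ into
$\alpha\,{}^t\!ASA$, so for non-split models of $G$ it is enough to consider $S=1_2$.

Every $h\in G$ is uniquely of the form $\gamma g$ or $\gamma\epsilon g$ with $\gamma>0$
and $g\in G^1$, and $\gamma^{\pm1}$ and $\|g\|$ are slowly increasing functions of $h$.
Moreover, $\epsilon$ commutes with $T$ and conjugates $u(X)$ into $u(-X)$. Hence sending
$B$ to the two functions $B(g)$ and $B(\epsilon g)$ on $G^1$ is an isomorphism
\begin{equation}\label{componentseq}
 \cS(\Lambda,\theta)\cong\cS^1(\Lambda,\theta)\oplus\cS^1(\Lambda,\theta^{-1}),
\end{equation}
compatible with right translation by $\g^1$ and $K^1$. In particular, we may view the
elements of $\cS^1(\Lambda,\theta)$ as functions on $G$ that vanish where $\mu<0$.

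\section{Non-split Bessel models}
The matrix $S$ is still arbitrary in Sect.\ \ref{diffsec}. In Sects.\ \ref{functionsec}
and \ref{modelsec} we take $S=1_2$.

\subsection{Differential operators}\label{diffsec}
We define $2\times2$ matrix valued functions $\tau$, $J$, $W$ and $\kappa$ of $g\in G^1$ by
\begin{equation}\label{tauJeq}
 g\col{i1_2}{1_2}=\col{\tau J}{J},\qquad W={}^t\!J^{-1},\qquad\kappa=\overline W^{\,-1}W.
\end{equation}
Thus $\tau$ is the usual identification of $G^1/K^1$ with the Siegel upper half space
$\SH_2$. If $g=u(X)d(A)k$ with $k\in K^1=\U(2)$ is an Iwasawa decomposition, then
\begin{equation}\label{iwasawaeq}
 \tau=X+iA\,{}^t\!A,\qquad W=Ak,\qquad\kappa={}^tkk,\qquad
 {\rm Im}(\tau)=W\,{}^t\overline W.
\end{equation}

\begin{lemma}\label{difflemma}
 For every complex symmetric $X$,
 $$
  p_-(X).W=0,\qquad p_-(X).\tau=0,\qquad
  p_+(X).W=WX\kappa,\qquad p_+(X).\tau=2i\,WX\,{}^tW.
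 $$
 A smooth function $F$ on $\SH_2$ is holomorphic if and only if $\p_-$ kills $F\circ\tau$.
\end{lemma}
{\bf Proof:} The first expression in (\ref{tauJeq}) is linear in $g$, so its derivative
along $L\in\g^1_\C$ is obtained by replacing $g$ with $gL$. Now
$$
 p_-(X)\col{i1_2}{1_2}=0,\qquad p_+(X)\col{i1_2}{1_2}=-\col{-i1_2}{1_2}X.
$$
Hence $\p_-$ kills $J$ and $\tau J$, and therefore $W$ and $\tau$. Likewise
$p_+(X).J=-\bar JX$ and $p_+(X).(\tau J)=-\bar\tau\bar JX$. It follows that
$$
 p_+(X).W=WX\,{}^t\!\bar J\,W=WX\kappa,\qquad
 p_+(X).\tau=(\tau-\bar\tau)\bar JXJ^{-1}=2i\,WX\,{}^tW.
$$
By complex conjugation, $p_-(X).\bar\tau=-2i\,\overline WX\,{}^t\overline W$. At each
point of $G^1$ this runs through all symmetric matrices as $X$ does. So the equations
$p_-(X).(F\circ\tau)=0$ are the Cauchy--Riemann equations for $F$.\qed

Given a linear form $\beta$ on $V$, we attach to each $v\in V$ the function
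\begin{equation}\label{Bveq}
 B_v=\beta(\rho(W)v)\,e^{2\pi i\,\tr(S\tau)}
\end{equation}
on $G^1$. By (\ref{iwasawaeq}), it transforms on the left by $\theta$, and
$v\mapsto B_v$ is $K^1$-equivariant. Since $B_v(1)$ is a non-zero constant times
$\beta(v)$ and $V$ is irreducible, this map is injective if $\beta\neq0$. Lemma
\ref{difflemma} gives $\p_-.B_v=0$ and
\begin{equation}\label{raiseeq}
 p_+(X).B_v=\beta\big(\rho(W)\,d\rho(X\kappa)v\big)\,e^{2\pi i\,\tr(S\tau)}
 -4\pi\,\tr(X\,{}^tWSW)\,B_v.
\end{equation}

\begin{lemma}\label{hollemma}
 Consider the module of all smooth, $K^1$-finite functions on $G^1$ that transform on
 the left by $\theta$.
 \begin{enumerate}
  \item Its lowest weight vectors of weight $(l,l')$ are exactly the functions
   $B_{x^n}$ with $\beta\neq0$.
  \item If $S$ is not positive definite, none of them is slowly increasing.
 \end{enumerate}
\end{lemma}
{\bf Proof:} i) We have just seen that $B_{x^n}$ is such a vector. Conversely, any such
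vector is the image of $x^n$ under a $K^1$-map $v\mapsto\Phi_v$ with $\p_-.\Phi_v=0$.
For fixed $v$, the function $g\mapsto\Phi_{\rho(W(g))^{-1}v}(g)$ is right
$K^1$-invariant and is killed by $\p_-$. It is therefore equal to $F_v\circ\tau$ with
$F_v$ holomorphic. The transformation property says that
$F_v(\tau)e^{-2\pi i\,\tr(S\tau)}$ is invariant under real translations. Being
holomorphic, it is a constant $\beta(v)$, which depends linearly on $v$. Thus
$\Phi_v=B_v$.

ii) Choose $A\in\GL(2,\R)$ with $c:=-\tr(SA\,{}^t\!A)>0$, and then $v$ with
$\beta(\rho(A)v)=1$. For $t>0$ we get $B_v(d(tA))=t^{l+l'}e^{2\pi ct^2}$, so $B_v$ is not
slowly increasing. But $B_v$ is a linear combination of $K^1$-translates of
$B_{x^n}$.\qed

\subsection{Existence and uniqueness of Bessel functions}\label{functionsec}
Let $S=1_2$. Then $T^1$ is the group of rotations, and there are $s\in\C$ and $m\in\Z$
such that
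\begin{equation}\label{Lambdaeq}
 \Lambda(\gamma t_\delta)=\gamma^se^{im\delta}\qquad\text{for }\gamma>0,\quad
 t_\delta=\mat{\cos\delta}{\sin\delta}{-\sin\delta}{\cos\delta}.
\end{equation}
We put $a=(n+m)/2$ and $b=(n-m)/2$. These are non-negative integers if and only if
\begin{equation}\label{condeq}
 l+l'+m\text{ is even}\qquad\text{and}\qquad|m|\leq l-l'.
\end{equation}

\begin{theorem}\label{functionthm}
 Each of the spaces $\cS^1(\Lambda,\theta)$ and $\cS(\Lambda,\theta)$ contains a lowest
 weight vector of weight $(l,l')$ if and only if (\ref{condeq}) holds. Up to a scalar
 there is then only one such vector $B_0$. It vanishes where $\mu<0$, and on $G^1$
 it is given by
 \begin{equation}\label{B0eq}
  B_0=\det(W)^{l'}(W_{11}-iW_{21})^a(W_{11}+iW_{21})^b\,e^{2\pi i\,\tr(\tau)}.
 \end{equation}
\end{theorem}
{\bf Proof:} By Lemma \ref{hollemma} ii) for $-1_2$, the second summand in
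(\ref{componentseq}) contains no such vector, so we may work on $G^1$. Replacing $g$ by
$d(t_\delta)g$ preserves $\tr(\tau)$ and changes $W$ into $t_\delta W$. Hence $B_{x^n}$
transforms by $\Lambda$ under $T^1$ if and only if
$\beta\circ\rho(t_\delta)=e^{im\delta}\beta$ for all $\delta$. The polynomials
$$
 (x+iy)^j(x-iy)^{n-j},\qquad0\leq j\leq n,
$$
form a basis of $V$, and $\rho(t_\delta)$ multiplies them by the distinct characters
$e^{i(2j-n)\delta}$. So a non-zero $\beta$ exists precisely under condition
(\ref{condeq}), and up to a scalar
\begin{equation}\label{betaeq}
 \beta(v)=\text{the coefficient of $(x+iy)^a(x-iy)^b$ in $v$}.
\end{equation}
We have $\rho(W)x^n=\det(W)^{l'}(W_{11}x+W_{21}y)^n$ and
$$
 2(W_{11}x+W_{21}y)=(W_{11}-iW_{21})(x+iy)+(W_{11}+iW_{21})(x-iy),
$$
so the binomial theorem gives (\ref{B0eq}). This function is bounded on $G^1$, because by
(\ref{iwasawaeq})
\begin{equation}\label{gausseq}
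 |e^{2\pi i\,\tr(\tau)}|=\exp\Big(-2\pi\sum_{i,j}|W_{ij}|^2\Big).
\end{equation}
The theorem now follows from Lemma \ref{hollemma} i).\qed

{\bf Remark:} For $\lambda,\zeta>0$ let
\begin{equation}\label{heq}
 h(\lambda,\zeta)=\diag(\lambda\zeta,\lambda\zeta^{-1},\zeta^{-1},\zeta)
 =\sqrt\lambda\;d\big(\sqrt\lambda\,\diag(\zeta,\zeta^{-1})\big).
\end{equation}
With $k\in\U(2)$ and $\xi_\pm=\zeta k_{11}\mp i\zeta^{-1}k_{21}$, formula (\ref{B0eq}) reads
$$
 B_0(h(\lambda,\zeta)k)=\det(k)^{l'}\,\xi_+^a\,\xi_-^b\;\lambda^{\frac{l+l'+s}2}
 e^{-2\pi\lambda(\zeta^2+\zeta^{-2})}.
$$
The element $k=r_1(\varphi_1)r_2(\varphi_2)$ of \cite{PS} has determinant $1$, and
$$
 k_{11}=\cos\varphi_1\cos\varphi_2+i\sin\varphi_1\sin\varphi_2,\qquad
 -ik_{21}=\cos\varphi_1\sin\varphi_2+i\sin\varphi_1\cos\varphi_2.
$$
The function called $c_1$ there is $\xi_+^m(2\xi_+\xi_-)^b=2^b\xi_+^a\xi_-^b$. Thus we
recover the formula of \cite{PS}, Theorem 3.4.

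\subsection{From Bessel functions to Bessel models}\label{modelsec}
Whenever (\ref{condeq}) holds, we take $\beta$ as in (\ref{betaeq}) and consider the
$(\g^1,K^1)$-module
$$
 M=\cU(\g^1_\C)B_0=\cU(\p_+)\{B_v:\:v\in V\}.
$$

\subsubsection*{The functions in $M$}
\begin{lemma}\label{shapelemma}
 The module $M$ is contained in $\cS^1(\Lambda,\theta)$. For $B\in M$, viewed as a
 function on $G$, the function $B(h(\lambda,\zeta)k)$ of $\lambda,\zeta>0$ and $k\in K^1$
 is a finite sum of terms
 $$
  C(k)\,\zeta^j(\zeta^2+\zeta^{-2})^e(\zeta^2-\zeta^{-2})^f\,
  \lambda^{e+f+\frac{l+l'+s}2}\exp\big(-2\pi\lambda(\zeta^2+\zeta^{-2})\big),
 $$
 where $C$ is analytic on $K^1$, and $e,f,j$ are integers with $e,f\geq0$, $|j|\leq n$
 and $j\equiv n$ mod $2$.
\end{lemma}
{\bf Proof:} Let $\mathcal C$ be the algebra of real analytic functions on $G^1$ that are
left invariant under all $u(X)d(A)$. It is stable under $\g^1_\C$ and contains the entries
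of $\kappa$. Its elements are bounded, since $K^1$ is compact. Consider the span of the
functions
$$
 C\cdot Q({}^tWW)\cdot B_v,\qquad C\in\mathcal C,\quad v\in V,\quad
 Q\text{ a polynomial in the matrix entries}.
$$
It is stable under $\p_+$, by (\ref{raiseeq}) and
$p_+(X).({}^tWW)=\kappa X({}^tWW)+({}^tWW)X\kappa$. Hence it contains $M$. These functions
are bounded by (\ref{gausseq}), which proves the first assertion.

For the second, use (\ref{heq}). The central factor contributes $\lambda^{s/2}$, and
$W=\sqrt\lambda\,\diag(\zeta,\zeta^{-1})k$. So $\beta(\rho(W)v)$ is a combination of the
$\lambda^{(l+l')/2}\zeta^j$ with $j$ as stated, and the entries of ${}^tWW$ are
combinations of $\lambda(\zeta^2\pm\zeta^{-2})$. In both cases the coefficients are
polynomials in the entries of $k$.\qed

\subsubsection*{Irreducibility}
\begin{proposition}\label{irredprop}
 Assume (\ref{condeq}).
 \begin{enumerate}
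  \item If $l'\geq2$, or if $l'=1$ and $|m|=l-1$, then $M$ is irreducible.
  \item If $l'=1$ and $|m|<l-1$, then $M$ is reducible.
 \end{enumerate}
\end{proposition}
{\bf Proof:} i) Let $M'$ be a non-zero submodule. The eigenvalues of $Z+Z'$ on $M$ are
integers $\geq l+l'$. Choose a $K^1$-type in $M'$ on which this eigenvalue is as small as
possible, and let $B_1$ be its highest weight vector. Since $\p_-$ lowers the eigenvalue,
$B_1$ is a lowest weight vector.

As a $K^1$-module, $M$ is a quotient of $\cU(\p_+)\otimes V$. By the Clebsch--Gordan
rule, every highest weight in this tensor product is the sum of $(l,l')$ and a weight of
$\cU(\p_+)$. So $B_1$ has weight $(l+r,l'+r')$ with integers $r,r'\geq0$. The Casimir
element (\ref{casimireq}) has the same eigenvalue on $B_1$ as on $B_0$, which means that
\begin{equation}\label{quadeq}
 r(r+2l-2)+r'(r'+2l'-4)=0.
\end{equation}
Suppose that $(r,r')\neq(0,0)$. The first term is positive if $r>0$, and the second is
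positive if $r'>\max(0,4-2l')$. So we must have $l'=1$ and $r'\in\{1,2\}$.
\begin{itemize}
 \item If $r'=1$, then $r=l=1$, and $B_1$ has weight $(2,2)$. It therefore lies in
  $\p_+.B_0$, a quotient of $\p_+\otimes\rho_{1,1}\cong\rho_{3,1}$. This space has no
  $K^1$-type $\rho_{2,2}$.
 \item If $r'=2$, then $r=0$, and $B_1$ has weight $(l,3)$. By Lemma \ref{shapelemma} it
  lies in $\cS^1(\Lambda,\theta)$. Theorem \ref{functionthm}, applied to $B_1$, gives
  $|m|\leq l-3$, contrary to our hypothesis.
\end{itemize}
Hence $B_1$ has weight $(l,l')$. It is then a multiple of $B_0$, and $M'=M$.

ii) Here $a,b\geq1$. Let $q=(x+iy)^{a-1}(x-iy)^{b-1}$, so that $q$ has degree $n-2$ and
$\beta((x^2+y^2)q)=1$. Put
\begin{equation}\label{singulareq}
 \tilde B=X_+.B_{y^2q}-P_{1+}.B_{xyq}+P_{0+}.B_{x^2q}\in M.
\end{equation}
By (\ref{bracketeq}) we have $p_-(Y).p_+(X).B_v=-B_{d\rho(XY)v}$. Using (\ref{drhoeq})
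with $l'=1$, we find that $X_-.\tilde B$, $P_{1-}.\tilde B$ and $P_{0-}.\tilde B$ are the
functions $B_v$ for the following three polynomials $v$:
\begin{align*}
 &-(x\partial_x+1)(y^2q)+y\partial_x(xyq)=0,\\
 &-x\partial_y(y^2q)+(n+2)xyq-y\partial_x(x^2q)=xy\,(n-2-x\partial_x-y\partial_y)q=0,\\
 &\phantom{{}-{}}x\partial_y(xyq)-(y\partial_y+1)(x^2q)=0.
\end{align*}
Hence $\tilde B$ generates the submodule $\cU(\p_+)\cU(\mathfrak k_\C)\tilde B$. All
eigenvalues of $Z+Z'$ on it are at least $l+3$, so it does not contain $B_0$.

It remains to see that $\tilde B\neq0$. At $g=d(t1_2)$ with $t>0$ we have $W=t1_2$ and
$\kappa=1_2$. Therefore (\ref{raiseeq}) gives
$$
 \tilde B(d(t1_2))=\big(c-4\pi t^2\beta(y^2q+x^2q)\big)\,t^{l+1}e^{-4\pi t^2}
 =(c-4\pi t^2)\,t^{l+1}e^{-4\pi t^2},
$$
with $c$ independent of $t$. This is not identically zero.\qed

\subsubsection*{The main result}
\begin{theorem}\label{mainthm}
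 Let $l\geq l'>0$ be integers, let $S=1_2$, and let $\Lambda$ be given by
 $(s,m)\in\C\times\Z$ as in (\ref{Lambdaeq}). The representation $\E_s(l,l')$ of
 $\GSp(4,\R)$ has a $(\Lambda,\theta)$-Bessel model if and only if
 \begin{enumerate}
  \item $l'\geq2$, the integer $l+l'+m$ is even, and $|m|\leq l-l'$; or
  \item $l'=1$ and $|m|=l-1$.
 \end{enumerate}
 The same criterion holds for the representation $\E(l,l')$ of $\SSp(4,\R)$. In both cases
 the model is unique. Its lowest weight vector is the function $B_0$ of Theorem
 \ref{functionthm}. The model is $M$ for $\SSp(4,\R)$ and $M\oplus\epsilon.M$ for
 $\GSp(4,\R)$, where the functions in $M$ are as in Lemma \ref{shapelemma}.
\end{theorem}
{\bf Proof:} A model contains a lowest weight vector of weight $(l,l')$ which generates a
copy of $\E(l,l')$ under $\g^1$. By Theorem \ref{functionthm}, condition (\ref{condeq})
holds and this vector is a multiple of $B_0$. So $M$ is irreducible, and the model is $M$,
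resp.\ $M\oplus\epsilon.M$. This proves uniqueness, and Proposition \ref{irredprop} ii)
shows that one of the two conditions holds.

Conversely, either condition implies (\ref{condeq}). By Lemma \ref{shapelemma} and
Proposition \ref{irredprop} i), the module $M$ lies in $\cS^1(\Lambda,\theta)$ and is
irreducible. As it contains $B_0$, it is a model of $\E(l,l')$. On $G$, the functions in
$M$ and their right translates by $\epsilon$ are supported on different components, and
$1_4\in\g$ acts on them by $s$. Hence $M\oplus\epsilon.M\subset\cS(\Lambda,\theta)$ is a
model of $\E_s(l,l')$.\qed

{\bf Remark:} The criterion in \cite{PS} is (\ref{condeq}) for all $l'>0$. It agrees with
ours unless $l'=1$ and $l\geq3$. The discrepancy comes from Lemma 3.8 i) of \cite{PS}, in
the case whose details are omitted there. That lemma asserts that, for $l'=1$ and $l\geq3$,
no non-trivial combination of $X_+N_-^2B_0$, $P_{1+}N_-B_0$ and $P_{0+}B_0$ is killed by
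$\p_-$. However, the three identities following (\ref{singulareq}) hold for every
homogeneous $q$ of degree $n-2$. For $q=x^{n-2}$ they show that $\p_-$ kills
$$
 X_+N_-^2B_0+(l-2)\,P_{1+}N_-B_0+(l-1)(l-2)\,P_{0+}B_0.
$$
This can also be checked directly from the multiplication table in \cite{PS}, Sect.\ 2.1.

\section{Split Bessel models}\label{splitsec}
No further computation is needed for indefinite $S$. We include the definite matrices of
the wrong sign for $\SSp(4,\R)$, since the proof is the same.

\begin{theorem}\label{splitthm}
 Let $l\geq l'>0$ be integers, and let $\Lambda$ be any character of $T$. If $\E(l,l')$
 has a $(\Lambda,\theta)$-Bessel model, then $S$ is positive definite. If the conjugate
 highest weight module has one, then $S$ is negative definite. If $\E_s(l,l')$ has one,
 then $S$ is definite. In particular, none of these modules has a split Bessel model.
\end{theorem}
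{\bf Proof:} The first assertion is Lemma \ref{hollemma} ii). Replacing $B(g)$ by
$B(\epsilon g\epsilon)$ turns a $(\Lambda,\theta)$-model of the highest weight module
into a $(\Lambda,\theta^{-1})$-model of $\E(l,l')$, which gives the second. Finally, a
lowest weight vector in a model of $\E_s(l,l')$ has a non-zero component in one of the
summands of (\ref{componentseq}). By Lemma \ref{hollemma} ii), either $S$ or $-S$ is then
positive definite.\qed

\end{document}
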